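\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{pf}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\hb}{\widehat\boxtimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[The Lie algebra of a simplex]{The Lie Algebra of a Simplex\\ and Lorentzian Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-point $\mathfrak{sl}_2$ loop algebra has a presentation whose generators are the oriented edges of a tetrahedron. We determine the structure of the Lie algebra $\boxtimes_n$ defined by the same relations on a simplex with $n$ vertices. It is a flat filtered deformation of the negative half of a Kac--Moody algebra $\g$, which is Lorentzian for $n\ge5$. We give an $S_n$-symmetric presentation of its universal central extension, and show that every irreducible integrable highest weight $\g$-module deforms to a module for this extension. We also classify the finite-dimensional irreducible modules with eigenvalues $0,\pm2$. For $n=5$ they correspond to the irreducible representations of a hyperbolic $3$-manifold group.
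\end{abstract}

\maketitle

\section{Introduction}

All algebras below are over a field $\F$ of characteristic $0$. Fix an integer $n\ge4$, and view $\I=\{0,1,\dots,n-1\}$ as the vertex set of a simplex. Let $E$ be the set of its edges, that is, of two-element subsets of $\I$. Two edges are {\it adjacent} if they share exactly one vertex.

\begin{definition}\label{def:box}
The {\it simplex algebra} $\boxtimes_n$ is the Lie algebra with a generator $x_{ij}$ for each ordered pair of distinct vertices, subject to
\begin{itemize}
\item[(i)] $x_{ij}+x_{ji}=0$,
\item[(ii)] $[x_{ij},x_{jk}]=2x_{ij}+2x_{jk}$,
\item[(iii)] $[x_{ij},[x_{ij},[x_{ij},x_{kl}]]]=4[x_{ij},x_{kl}]$.
\end{itemize}
In each relation, different letters stand for different vertices.
\end{definition}

The algebra $\boxtimes_4$ is the tetrahedron algebra of Hartwig and Terwilliger \cite{HT}, who proved that
\begin{equation}\label{eq:ht}
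\boxtimes_4\cong\mathfrak{sl}_2\otimes\F[t,t^{-1},(t-1)^{-1}].
\end{equation}
Recall that a {\it central extension} of a Lie algebra $L$ is a surjective homomorphism $K\to L$ with central kernel. It is {\it universal} if it maps uniquely, over $L$, to every central extension of $L$. Bremner \cite{Br} computed the universal central extension of the loop algebra in \eqref{eq:ht}, and Benkart and Terwilliger \cite{BT} gave it a presentation with $A_4$-symmetry. Hartwig \cite{H} classified the finite-dimensional irreducible $\boxtimes_4$-modules, and Elduque \cite{El} analyzed the $S_4$-action.

It is natural to ask what Definition \ref{def:box} describes on a larger simplex; compare the questions at the end of \cite{HT}. We know of no earlier description for $n\ge5$. It turns out that $\boxtimes_n$ is then too large to embed in any loop algebra, and that its structure is governed by the symmetric generalized Cartan matrix
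\begin{equation}\label{eq:A}
A=(A_{ab})_{a,b\in E},\qquad A_{ab}=2|a\cap b|-2.
\end{equation}
Let $\g$ be the Kac--Moody algebra of $A$. Let $\xi_a$ $(a\in E)$ be its negative Chevalley generators, and $\n$ the subalgebra they generate. For $n=4$ the matrix $A$ consists of three blocks of type $A_1^{(1)}$, one for each puncture in \eqref{eq:ht}. For $n\ge5$ it has rank $n$ and signature $(n-1,1)$. We filter $\boxtimes_n$, and its cyclic modules, by degree in the generators.

\begin{theorem}\label{thm:main}
The following hold for every $n\ge4$.
\begin{itemize}
\item[\rm(i)] The associated graded Lie algebra $\gr\boxtimes_n$ is isomorphic to $\n$.
\item[\rm(ii)] The universal central extension of $\boxtimes_n$ is the algebra $\hb_n$ of Definition \ref{def:hat}. Its center has dimension $n(n-3)/2$, and for $n\ge5$ it is naturally isomorphic to the center of $\g$.
\item[\rm(iii)] For each dominant integral weight $\lambda$ of $\g$ there is a cyclic $\hb_n$-module whose associated graded $\n$-module is the irreducible $\g$-module $V(\lambda)$.
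\item[\rm(iv)] The nontrivial finite-dimensional irreducible $\boxtimes_n$-modules on which $x_{ij}^3=4x_{ij}$ for all $i,j$ are in bijection with the finite-dimensional irreducible representations of an explicit group $\Gamma_n$. Here $\Gamma_4\cong\Z^2$, and $\Gamma_5$ is the fundamental group of a hyperbolic $3$-manifold of finite volume.
\end{itemize}
\end{theorem}

The closest precedents for (i) are the generalized Onsager algebras \cite{Be,St} and the generalized electrical Lie algebras \cite{BGG}. These deformations of the Serre relations are shown to be flat by embedding them in a Kac--Moody algebra. We have no such embedding of $\boxtimes_n$. Instead we use the known principle that a deformation is flat when the relations among its relations can be lifted \cite{BG,CS}.

The argument runs as follows. By a theorem of Garland and Lepowsky \cite{GL}, the relations among the Serre relations are indexed by the Weyl group elements of length $3$. We show that each of them lifts, provided a certain defining relation involves few enough eigenvalues of a certain generator. We then count the eigenvalues, and in each case the count is exactly the number allowed. Sections 2--5 carry this out. Parts (ii), (iii), (iv) are proved in Sections 6, 7, 8.

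\section{The Kac--Moody algebra $\g$}

Let $B$ be the $\I\times E$ incidence matrix of the simplex, and let $\mathbf 1$ be the $n\times n$ matrix with all entries $1$. Then
\begin{equation}\label{eq:B}
BB^{t}=(n-2)I+\mathbf 1,\qquad A=2B^{t}\big(I-\tfrac14\mathbf 1\big)B.
\end{equation}
So $BB^t$ is invertible, and $\ker B$ has dimension $n(n-3)/2$. For $n\ge5$ it follows that $A$ has signature $(n-1,1)$ and that $\ker A=\ker B$. The center of $\g$ consists of the elements $\sum z_a\alpha_a^\vee$ with $z\in\ker A$, where the $\alpha_a^\vee$ are the simple coroots \cite[Prop.~1.6]{Ka}.

Write $\alpha_a$ for the simple roots, so that $(\alpha_a,\alpha_b)=A_{ab}$. The Weyl group $W$ is generated by involutions $s_a$, with the only further relations $s_as_b=s_bs_a$ for adjacent $a,b$. Let $\ell$ be its length function. Put $U=U(\n)$, and give $\xi_a$ degree $1$ and {\it multidegree} $\alpha_a$.

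Let $\lambda$ be a dominant integral weight, and set $\lambda_a=\lambda(\alpha_a^\vee)$. Give the highest weight vector of $V(\lambda)$ multidegree $0$. For $w\in W$ and $a\in E$ define
\[
\beta_\lambda(w)=\lambda+\rho-w(\lambda+\rho),\qquad
m_\lambda(a,w)=\lambda_a+1-(\alpha_a,\beta_\lambda(w)).
\]
The map $\beta_\lambda$ is injective, and $\beta_\lambda(s_aw)=\beta_\lambda(w)+m_\lambda(a,w)\alpha_a$. Moreover $m_\lambda(a,w)>0$ exactly when $\ell(s_aw)>\ell(w)$. Since the vectors $w(\lambda+\rho)$ all have the same norm,
\begin{equation}\label{eq:norm}
\beta_\lambda(w')=\beta_\lambda(w)+j\alpha_a\quad\text{implies}\quad j\in\{0,\,m_\lambda(a,w)\}.
\end{equation}

We will use two classical results.

\begin{theorem}\label{thm:km}
{\rm(i) (\cite{GK}, \cite[Thm.~9.11, Cor.~10.4]{Ka})} The relations $(\ad\xi_b)^{1-A_{bc}}\xi_c=0$ $(b\ne c)$ define $\n$, and $V(\lambda)\cong U/\sum_aU\xi_a^{\lambda_a+1}$.

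{\rm(ii) (\cite{GL}, \cite[Thm.~3.2.7]{Ku})} The space $H_k(\n,V(\lambda))$ has a basis indexed by the $w\in W$ of length $k$. The basis vector for $w$ has multidegree $\beta_\lambda(w)$.
\end{theorem}

Let $P_k$ be the free left $U$-module with a generator $[w]$ of multidegree $\beta_\lambda(w)$ for each $w$ of length $k$. We need the beginnings of two resolutions.

\smallskip
(a) Take $\lambda=0$ and $k=2$. The Serre relations are indexed by the elements $u=s_bs_c$ of length $2$. Write the relation for $u$, with either sign, as $\sum_at_{u,a}\xi_a$ in the free associative algebra. Setting $\partial[s_a]=\xi_a$ and $\partial[u]=\sum_at_{u,a}[s_a]$ gives the usual exact sequence $P_2\to P_1\to P_0\to\F\to0$ of a presentation.

\smallskip
(b) Take any $\lambda$ and $k=1$. Setting $\partial[s_a]=\xi_a^{\lambda_a+1}$ gives an exact sequence $P_1\to P_0\to V(\lambda)\to0$.

\begin{lemma}\label{lem:syz}
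In either situation, let $Z$ be the kernel of $\partial:P_k\to P_{k-1}$, and let $Z'$ be a submodule of $Z$. Suppose that whenever $\ell(u)=k$ and $\ell(s_au)=k+1$, the module $Z'$ contains an element of multidegree $\beta_\lambda(s_au)$ in which $[u]$ has coefficient $\xi_a^{m_\lambda(a,u)}$. Then $Z'=Z$.
\end{lemma}
\begin{pf}
By Theorem \ref{thm:km}(ii), the sequence is the start of a minimal graded free resolution. Hence $Z/\n Z\cong H_{k+1}(\n,V(\lambda))$. So $Z$ has generators $z_w$, $\ell(w)=k+1$, with the distinct multidegrees $\beta_\lambda(w)$. Every such $w$ has the form $s_au$. By the graded Nakayama lemma, it suffices to show that the given element $z$ for $(a,u)$ is not in $\n Z$.

Suppose that $z=\sum t_wz_w$, with each $t_w\in\n U$ of the appropriate multidegree. Take the coefficient of $[u]$, and apply the homomorphism $U\to\F[\xi_a]$ that kills the other generators. For some $w$, both $t_w$ and the coefficient of $[u]$ in $z_w$ must have nonzero image. Then $\beta_\lambda(w)=\beta_\lambda(u)+j\alpha_a$ with $0\le j<m_\lambda(a,u)$. By \eqref{eq:norm} we get $w=u$, which is impossible as their lengths differ.
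\end{pf}

\section{A central extension of $\boxtimes_n$}

\begin{definition}\label{def:hat}
The Lie algebra $\hb_n$ has generators $X_{ij}$ $(i,j\in\I,\ i\ne j)$ and $C_a$ $(a\in E)$. We write $C_{ij}$ for $C_{\{i,j\}}$. The relations are as follows, where different letters again stand for different vertices:
\begin{itemize}
\item[(i)] each $C_a$ is central,
\item[(ii)] $X_{ij}+X_{ji}=C_{ij}$,
\item[(iii)] $[X_{ij},X_{ik}]=2X_{ij}-2X_{ik}$,
\item[(iv)] $[X_{ij},[X_{ij},[X_{ij},X_{kl}]]]=4[X_{ij},X_{kl}]$,
\item[(v)] $\sum_{j\ne i}C_{ij}=0$ for each $i\in\I$.
\end{itemize}
\end{definition}

The group $S_n$ permutes these generators and relations. Setting every $C_a=0$ recovers Definition \ref{def:box}. So $X_{ij}\mapsto x_{ij}$ defines a central extension $\pi:\hb_n\to\boxtimes_n$, whose kernel is spanned by the $C_a$.

For $\kappa\in\F^E$, let $U_\kappa$ be the associative algebra with generators $X_{ij}$ and relations (ii)--(iv), in which $C_a$ is replaced by the scalar $\kappa_a$. In particular $U_0=U(\boxtimes_n)$.

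Choose an orientation $(i,j)$ of each edge $a$, and put $X_a=X_{ij}$. Let $T$ be the free associative algebra on the $X_a$, and define $X_{ji}=\kappa_a-X_a$ in $T$. Let $T_d$ be the space of elements of degree at most $d$. Put $q(t)=t^3-4t$. For distinct edges $b,c$ define
\[
R_{b,c}=\begin{cases}
[X_{ij},X_{ik}]-2X_{ij}+2X_{ik}&\text{if }b=\{i,j\},\ c=\{i,k\},\\
q(\ad X_b)X_c&\text{if }b\cap c=\emptyset.
\end{cases}
\]
Then $U_\kappa=T/J$, where $J$ is the ideal generated by the $R_{b,c}$. In the first case $R_{c,b}=-R_{b,c}$. So for $u=s_bs_c$ we may write $R_u=R_{b,c}$, fixing one order when $b,c$ are adjacent.

The leading form of $R_{b,c}$ is $\pm(\ad X_b)^{1-A_{bc}}X_c$, and we use these signs in situation (a) above. The leading forms generate an ideal $J^\circ$, and $T/J^\circ=U$ by Theorem \ref{thm:km}(i). Therefore $\xi_a\mapsto X_a$ defines a surjective homomorphism
\[
\sigma:U\to\gr U_\kappa .
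\]

\section{The action of one generator}

In this section we fix an edge $a$, and impose only the relations $R_{a,b}$ with $b\ne a$. Let $J^a$ be the ideal of $T$ that they generate. Let $J^a_d$ be the span of the products $sR_{a,b}t$ of degree at most $d$.

\begin{lemma}\label{lem:one}
We have $J^a\cap T_d=J^a_d$ for all $d$.
\end{lemma}
\begin{pf}
Put $D=\ad X_a$. If $b$ is disjoint from $a$, let $y_b=X_b$. If $a=\{i,j\}$ and $b=\{i,k\}$, let $y_b=X_{ik}-X_{ij}$. In both cases $R_{a,b}=\pm q_b(D)y_b$ for a monic polynomial $q_b$ of degree $1-A_{ab}$. Consider the sets
\[
\mathcal Y=\{D^ry_b\mid b\ne a,\ 0\le r\le-A_{ab}\},\qquad
\mathcal R=\{D^rR_{a,b}\mid b\ne a,\ r\ge0\}.
\]
Up to sign, the leading forms of their members are the elements $D^r\bar y_b$ $(r\ge0)$, where $\bar y_b$ is the linear part of $y_b$.

The elements $X_a$ and $\bar y_b$ generate $T$ freely. By Lazard elimination \cite[Ch.~II, \S2.9]{Bo}, the words in the $D^r\bar y_b$, multiplied on the right by powers of $X_a$, form a basis of $T$. Hence the words in $\mathcal Y\cup\mathcal R$, multiplied on the right by powers of $X_a$, form a basis of $T$ that contains a basis of each $T_d$.

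The spans of $\mathcal R$ and of $\mathcal Y\cup\mathcal R$ are stable under $D$. So the basis elements containing a letter from $\mathcal R$ span a two-sided ideal, which must be $J^a$. Those of degree at most $d$ lie in $J^a_d$.
\end{pf}

We say that a vector {\it has weights in} a set $S$, with respect to an operator $H$, if it is a sum of eigenvectors of $H$ with eigenvalues in $S$.

\begin{lemma}\label{lem:shift}
Let $H,Y$ be linear operators with $[H,Y]=2Y$, and let $p(t)=\prod_{s=0}^{r-1}(t-\mu-2s)$. If $v$ has weights in $\{\mu+2j\mid0\le j<k\}$, then $p(H-Y)v$ has weights in $\{\mu+2r+2j\mid0\le j<k\}$.
\end{lemma}
\begin{pf}
We may assume that $Hv=(\mu+2j)v$, so that $Y^sv$ has weight $\mu+2(j+s)$. It suffices to treat the universal case, in which the vectors $Y^sv$ form a basis. Only terms with $s\le r$ occur in $p(H-Y)v$. If $j<r$, consider the quotient by the span of the $Y^sv$ with $j+s\ge r$. On it $H-Y$ is triangular, and its diagonal entries are distinct roots of $p$, so $p(H-Y)$ vanishes there. Thus in all cases only terms with $r\le j+s\le r+j$ occur.
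\end{pf}

\begin{proposition}\label{prop:key}
Suppose that $\ell(u)=2$ and $\ell(s_au)=3$. Then $p(\ad X_a)R_u\in J^a$ for some monic polynomial $p$ of degree $m_0(a,u)$.
\end{proposition}
\begin{pf}
Relabel the vertices so that $a=\{0,1\}$. We compute in $T/J^a$, and take weights with respect to $H=\ad X_{10}=-\ad X_{01}$. It suffices to show that $R_u$ has at most $m_0(a,u)$ weights. For $k\notin a$ put
\[
y_k=X_{0k}-X_{01},\qquad y'_k=X_{1k}-X_{10}.
\]
The relations $R_{a,b}$ say that $y_k$ has weight $2$, that $y'_k$ has weight $-2$, and that $X_b$ has weights in $\{-2,0,2\}$ when $b$ is disjoint from $a$. Note that $\ad X_{20}=H-Y$, where $Y=\ad y_2$ and $[H,Y]=2Y$.

Write $u=s_bs_c$, so that $m_0(a,u)=1-(1-A_{bc})A_{ab}-A_{ac}$. The length condition means that $a\ne b$, and also that $a\ne c$ if $b,c$ are adjacent. Up to relabeling, and up to exchanging $b$ and $c$ when they are adjacent, there are nine cases.

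\medskip
\centerline{
\begin{tabular}{c|c|c|c|l}
Case & $b$ & $c$ & $m_0(a,u)$ & Possible weights of $R_{b,c}$\\ \hline
1 & $\{2,3\}$ & $\{2,4\}$ & 5 & $-4,-2,\dots,4$\\
2 & $\{0,2\}$ & $\{2,3\}$ & 3 & $0,2,4$\\
3 & $\{0,2\}$ & $\{0,3\}$ & 1 & $4$\\
4 & $\{0,2\}$ & $\{1,2\}$ & 1 & $0$\\
5 & $\{2,3\}$ & $\{4,5\}$ & 9 & $-8,-6,\dots,8$\\
6 & $\{2,3\}$ & $\{0,1\}$ & 5 & $-4,-2,\dots,4$\\
7 & $\{2,3\}$ & $\{0,4\}$ & 7 & $-4,-2,\dots,8$\\
8 & $\{0,2\}$ & $\{3,4\}$ & 3 & $4,6,8$\\
9 & $\{0,2\}$ & $\{1,3\}$ & 1 & $4$
\end{tabular}}
\medskip

We verify the last column. Orientations affect $R_{b,c}$ only by a sign. Cases 1 and 5 hold because weights add in products. In Cases 2, 3, 4, substitution gives respectively
\begin{align*}
R_{b,c}&=(H+2)X_{23}-[y_2,X_{23}]-2X_{20},\\
R_{b,c}&=[y_2,y_3],\\
R_{b,c}&=[y_2,y'_2]+4X_{01}+\text{a scalar}.
\end{align*}
These have the stated weights.

In Case 6, write $X_b=z_{-2}+z_0+z_2$ as a sum of weight vectors. Then $R_{b,c}=((\ad X_b)^2-4)[X_b,X_a]$ is a linear combination of the $z_i$ and the brackets $[z_i,[z_j,z_k]]$. Such a bracket of weight $\pm6$ has $j=k$, and so it vanishes.

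In Case 7, $R_{b,c}=\pm q(\ad X_b)(y_4+X_{01})$. The first summand has weights between $-4$ and $8$, and the second is covered by Case 6.

In Case 8, $R_{b,c}=\pm q(H-Y)X_{34}$. Apply Lemma \ref{lem:shift} with $\mu=-2$ and $r=k=3$.

In Case 9, $R_{b,c}=\pm q(H-Y)(y'_3+X_{10})$. The first summand has weight $4$, by Lemma \ref{lem:shift} with $\mu=-2$, $r=3$, $k=1$. The second is zero, because $(H-Y)X_{10}=2y_2$ and $(H-Y)y_2=2y_2$.
\end{pf}

\section{The isomorphism $\sigma:U(\n)\to\gr U_\kappa$}

\begin{theorem}\label{thm:pbw}
For every $\kappa\in\F^E$, the map $\sigma:U\to\gr U_\kappa$ is an isomorphism.
\end{theorem}
\begin{pf}
Let $J_d$ be the span of the products $sR_ut$ of degree at most $d$. The degree $d$ component of any element of $J_d$ lies in $J^\circ$. So it suffices to prove that $J\cap T_d=J_d$ for all $d$, or equivalently that
\begin{equation}\label{eq:goal}
J_d\cap T_{d-1}=J_{d-1}\qquad\text{for all }d.
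\end{equation}
Put $K_d=J_{d-1}+\sum_aJ_{d-1}X_a$, and form the graded left $T$-module $N=\bigoplus_dJ_d/K_d$. With the notation of situation (a), we define maps
\[
P_2\xrightarrow{\ \varphi\ }N\xrightarrow{\ \psi\ }P_1 .
\]

For homogeneous $s\in T$ of degree $e=d-\deg R_u$, let $\varphi(s[u])$ be the class of $sR_u$ in $J_d/K_d$. This depends only on the image of $s$ in $U$. Indeed, if $s\in J^\circ$ then $s\in J_e+T_{e-1}$, and both $J_eR_u$ and $T_{e-1}R_u$ lie in $K_d$. The map $\varphi$ is $T$-linear and surjective.

If $j\in J_d$ has degree $d$ component $\sum_at_aX_a$, let $\psi(j)=\sum_at_a[s_a]$. This vanishes on $K_d$, and $\psi\varphi=\partial$. In particular $\ker\varphi$ is a submodule of $Z$.

We claim that $\ker\varphi=Z$. Take $a,u,p$ as in Proposition \ref{prop:key}. Put $m=m_0(a,u)$ and $d=m+\deg R_u$. By Lemma \ref{lem:one}, $p(\ad X_a)R_u\in J^a_d$. The degree $d$ component of this element has the single multidegree $\beta_0(s_au)$. So it equals the degree $d$ component of a finite sum $\sum\gamma\,sR_{a,b}t$, where $\gamma\in\F$, the elements $s,t$ are words, and the leading form of each term has that multidegree. By Lemma \ref{lem:one} again,
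\[
p(\ad X_a)R_u-\sum\gamma\,sR_{a,b}t\ \in\ J^a_{d-1}\subseteq J_{d-1}.
\]
Modulo $K_d$, the first term is $X_a^mR_u$, and the terms with $t\ne1$ vanish. Thus $\ker\varphi$ contains an element of multidegree $\beta_0(s_au)$ of the form
\[
\xi_a^m[u]+\sum_{b\ne a}t_b[s_as_b]\qquad(t_b\in U).
\]
Since $\ell(s_au)=3$, we have $u\ne s_as_b$ for all $b$. The claim now follows from Lemma \ref{lem:syz}.

By the claim, $\psi$ is injective. We prove \eqref{eq:goal} by induction on $d$, starting from $J_0=J_1=0$. Let $j\in J_d\cap T_{d-1}$. Then $\psi(j)=0$, so $j=j'+\sum_aj_aX_a$ with $j',j_a\in J_{d-1}$. Comparing components of degree $d$ in the free algebra $T$ gives $j_a\in T_{d-2}$. By induction $j_a\in J_{d-2}$, and hence $j\in J_{d-1}$.
\end{pf}

Write $x_a=\pi(X_a)$, and let $|\beta|$ be the degree corresponding to a multidegree $\beta$.

\begin{corollary}\label{cor:gr}
The assignment $\xi_a\mapsto x_a$ gives an isomorphism $\n\to\gr\boxtimes_n$. Any set of Lie monomials that is a basis of $\n$ is therefore also a basis of $\boxtimes_n$, and
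\[
\prod_{d\ge1}(1-t^d)^{\dim\gr_d\boxtimes_n}=\sum_{w\in W}(-1)^{\ell(w)}t^{|\beta_0(w)|}.
\]
\end{corollary}
\begin{pf}
The Serre relations hold in $\gr\boxtimes_n$, so the map exists and is surjective. By Theorem \ref{thm:pbw}, its composite with $\gr\boxtimes_n\to\gr U_0\cong U$ is the inclusion of $\n$ in $U$. Hence it is injective. The formula is the denominator identity for $\g$ \cite[\S10.4]{Ka}.
\end{pf}

\begin{corollary}
For $n\ge5$, the algebra $\boxtimes_n$ contains a free Lie algebra of rank $2$. In particular, it does not embed in $\mathfrak k\otimes R$ for any finite-dimensional Lie algebra $\mathfrak k$ and commutative algebra $R$.
\end{corollary}
\begin{pf}
The matrix $A$ is of indefinite type, so $\n$ has two homogeneous elements that generate a free Lie algebra of rank $2$ \cite[Cor.~11.12]{Ka}. By Corollary \ref{cor:gr}, so do their lifts to $\boxtimes_n$. On the other hand, $\mathfrak k\otimes R$ satisfies a nontrivial multilinear identity.
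\end{pf}

\section{The universal central extension of $\boxtimes_n$}

\begin{theorem}\label{thm:uce}
The central extension $\pi:\hb_n\to\boxtimes_n$ is universal.
\end{theorem}
\begin{pf}
In the abelianization of $\hb_n$, relation (iii) shows that $X_{ij}$ has an image $t_i$ independent of $j$. Relations (ii) and (v) give $BB^t(t_i)_{i\in\I}=0$, so every $t_i=0$. Thus $\hb_n$ is perfect, and it has at most one homomorphism to any given central extension of $\boxtimes_n$.

Now let $K\to\boxtimes_n$ be a central extension with kernel $M$, and choose a lift $Y_{ij}\in K$ of each $x_{ij}$. For fixed $i$, put
\[
\omega(j,k)=[Y_{ij},Y_{ik}]-2Y_{ij}+2Y_{ik}\in M.
\]
The Jacobi identity for $Y_{ij},Y_{ik},Y_{il}$ gives $\omega(j,k)+\omega(k,l)+\omega(l,j)=0$. Hence $\omega(j,k)=2z_j-2z_k$ for some $z_j\in M$. After replacing $Y_{ij}$ by $Y_{ij}+z_j$, for each $i$ in turn, relation (iii) holds.

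Put $C_{ij}=Y_{ij}+Y_{ji}\in M$, so that (i) and (ii) hold. We may still add to $Y_{ij}$ an element $\zeta_i\in M$ depending only on $i$. Since $BB^t$ is invertible, the $\zeta_i$ can be chosen so that (v) holds.

It remains to check (iv), and by symmetry it suffices to show that $R=q(\ad Y_{20})Y_{13}$ is zero. This element lies in $M$, so it is central. The computation in Case 9 of Proposition \ref{prop:key} uses only (i)--(iii), and it gives $[Y_{10},R]=4R$. Hence $R=0$, and $X_{ij}\mapsto Y_{ij}$ is the required homomorphism.
\end{pf}

\begin{proposition}\label{prop:center}
The map $z\mapsto\sum_az_aC_a$ is an isomorphism from $\ker B$ onto the center of $\hb_n$.
\end{proposition}
\begin{pf}
By \eqref{eq:B} we have $\F^E=\ker B\oplus\operatorname{im}B^t$. So by relation (v), the image of the map is $\ker\pi$. For $\kappa\in\ker B$ there is a homomorphism $\hb_n\to U_\kappa$ sending $\sum z_aC_a$ to $\sum z_a\kappa_a$, and $U_\kappa\ne0$ by Theorem \ref{thm:pbw}. This pairing is nondegenerate on $\ker B$, so the map is injective.

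It remains to show that $\boxtimes_n$ has trivial center. For $n=4$ this follows from \eqref{eq:ht}. Let $n\ge5$. By Corollary \ref{cor:gr} it suffices to treat $\n$. A nonzero central element of $\n$ of multidegree $\beta$ is a lowest weight vector for each simple root $\mathfrak{sl}_2$. Hence $(\alpha_a,\beta)\ge0$ for all $a$. This is impossible, since every column of $A$ has sum $2-(n-2)(n-3)<0$.
\end{pf}

Together with the description of the center of $\g$ in Section 2, this proves Theorem \ref{thm:main}(ii).

\begin{remark}
For $n=4$, relation (v) says that opposite edges carry the same central element, and that the three resulting elements sum to zero. The noncentral generators of \cite{BT} are the elements $X_{ij}+C_{jk}$, where $k$ is chosen so that $(i,j,k,l)$ is an even permutation. This choice is what reduces the symmetry from $S_4$ to $A_4$.
\end{remark}

\section{The standard modules for $\hb_n$}

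Fix a dominant integral weight $\lambda$, and put $\kappa_a=-2\lambda_a$.

\begin{definition}
The {\it standard module} of weight $\lambda$ is
\[
\mathcal V(\lambda)=U_\kappa\Big/\sum_{a\in E}U_\kappa\Pi_a,\qquad\text{where}\quad
\Pi_a=\prod_{s=0}^{\lambda_a}(X_a+2s).
\]
\end{definition}

Reversing the orientation of $a$ changes $\Pi_a$ at most by a sign. By \eqref{eq:B} there are unique scalars $\zeta_i$ with $\sum_{j\ne i}(\kappa_{\{i,j\}}+\zeta_i+\zeta_j)=0$ for all $i$. The assignment $X_{ij}\mapsto X_{ij}+\zeta_i$ defines a homomorphism $\hb_n\to U_\kappa$, and this makes $\mathcal V(\lambda)$ a $\hb_n$-module. For $z\in\ker B$, the element $\sum z_aC_a$ acts as $-2\sum z_a\lambda_a$. Apart from the factor $-2$, this is how $\sum z_a\alpha_a^\vee$ acts on $V(\lambda)$.

\begin{theorem}\label{thm:std}
We have $\gr\mathcal V(\lambda)\cong V(\lambda)$ as graded $\n$-modules. Consequently
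\[
\sum_{d\ge0}\dim\gr_d\mathcal V(\lambda)\,t^d
=\frac{\sum_{w\in W}(-1)^{\ell(w)}t^{|\beta_\lambda(w)|}}{\sum_{w\in W}(-1)^{\ell(w)}t^{|\beta_0(w)|}}.
\]
\end{theorem}
\begin{pf}
Identify $\gr U_\kappa$ with $U$. Let $I_d\subseteq U_\kappa$ be the span of the products $t\Pi_b$ with $\deg t+\lambda_b+1\le d$. With the notation of situation (b), there are natural $U$-linear maps
\[
P_1\xrightarrow{\ \varphi\ }\bigoplus_dI_d/I_{d-1}\xrightarrow{\ \psi\ }U,\qquad\varphi([s_b])=\Pi_b .
\]
Here $\varphi$ is surjective and $\psi\varphi=\partial$. We will show that $\ker\varphi=Z$. Then $\psi$ is injective, so the leading forms of the left ideal $\sum U_\kappa\Pi_b$ span $\sum U\xi_b^{\lambda_b+1}$. The result then follows from Theorem \ref{thm:km}(i) and the Weyl--Kac character formula \cite[Thm.~10.4]{Ka}.

Let $a\ne b$, and put $m=m_\lambda(a,s_b)=\lambda_a+1-(\lambda_b+1)A_{ab}$. Relabel so that $a=\{0,1\}$, and so that $b=\{0,2\}$ if $b$ is adjacent to $a$. Let $v$ be the generator of $U_\kappa/U_\kappa\Pi_a$. With respect to $H=-X_{01}$, it has weights in $\{0,2,\dots,2\lambda_a\}$.

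We claim that $\Pi_bv$ has at most $m$ weights. If $b$ is disjoint from $a$, then each of the $\lambda_b+1$ factors of $\Pi_b$ changes weights by $0$ or $\pm2$, and the claim follows. If $b=\{0,2\}$, apply Lemma \ref{lem:shift} with $Y=X_{02}-X_{01}$, $\mu=0$, $r=\lambda_b+1$ and $k=\lambda_a+1$.

Hence $p(X_a)\Pi_b=t\Pi_a$ for some $t\in U_\kappa$ and some monic $p$ of degree $m$. Since $U$ is a domain, the leading form $\bar t$ of $t$ satisfies $\bar t\,\xi_a^{\lambda_a+1}=\xi_a^m\xi_b^{\lambda_b+1}$, and so it has a single multidegree. Thus $\xi_a^m[s_b]-\bar t\,[s_a]$ lies in $\ker\varphi$ and has multidegree $\beta_\lambda(s_as_b)$. By Lemma \ref{lem:syz}, $\ker\varphi=Z$.
\end{pf}

\section{Finite-dimensional modules and the group $\Gamma_n$}

Call a finite-dimensional $\boxtimes_n$-module {\it small} if $x_{ij}^3=4x_{ij}$ on it for all $i\ne j$.

\begin{definition}
Let $\mathcal X_n$ be the following $2$-complex. It has vertices $i^+,i^-$ for $i\in\I$, and an edge joining $j^+$ to $i^-$ whenever $i\ne j$. For each three-element subset $\{i,j,k\}$ it has a hexagonal face $i^+j^-k^+i^-j^+k^-$. Put $\Gamma_n=\pi_1(\mathcal X_n)$.
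\end{definition}

A finite-dimensional representation of $\Gamma_n$ is the same as a local system $Q$ on $\mathcal X_n$. This consists of finite-dimensional spaces $M_i^{\pm}$ and isomorphisms $Q_{ij}:M_j^+\to M_i^-$ $(i\ne j)$ such that
\begin{equation}\label{eq:hex}
Q_{ij}Q_{kj}^{-1}Q_{ki}=Q_{ik}Q_{jk}^{-1}Q_{ji}
\end{equation}
for distinct $i,j,k$. These are the triangle relations of Berenstein and Retakh \cite{BR}.

A {\it frame} on a finite-dimensional space $V$ consists of maps $f_i:M_i^+\to V$ and $g_i:V\to M_i^-$ such that $g_if_i=0$, and such that $Q_{ij}=g_if_j$ is invertible for $i\ne j$. Given a frame, put
\begin{equation}\label{eq:frame}
E_{ij}=f_iQ_{ji}^{-1}g_j,\qquad x_{ij}=2E_{ji}-2E_{ij}.
\end{equation}

\begin{lemma}\label{lem:frame}
The operators $x_{ij}$ in \eqref{eq:frame} make $V$ a small module if and only if \eqref{eq:hex} holds. Every small module arises in this way, from a frame that is unique up to isomorphism.
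\end{lemma}
\begin{pf}
The operators $E_{ij}$ and $E_{ji}$ are orthogonal idempotents, so $x_{ij}^3=4x_{ij}$. From $E_{ij}E_{jk}=0$, $E_{ij}E_{kj}=E_{ij}$ and $E_{ji}E_{jk}=E_{jk}$ we obtain
\[
[x_{ij},x_{jk}]-2x_{ij}-2x_{jk}
=4f_j\big(Q_{ij}^{-1}Q_{ik}Q_{jk}^{-1}-Q_{kj}^{-1}Q_{ki}Q_{ji}^{-1}\big)g_j .
\]
As $f_j$ is injective and $g_j$ is surjective, Definition \ref{def:box}(ii) is equivalent to \eqref{eq:hex}. Definition \ref{def:box}(iii) says that $E_{ji}x_{kl}E_{ij}=0=E_{ij}x_{kl}E_{ji}$. This follows from \eqref{eq:hex}, because
\[
g_ix_{kl}f_i=2\big(Q_{il}Q_{kl}^{-1}Q_{ki}-Q_{ik}Q_{lk}^{-1}Q_{li}\big)=0,
\]
and likewise with $j$ in place of $i$.

Conversely, let $V$ be a small module. The operator $x_{ik}-x_{ij}$ lowers the eigenvalues of $x_{ij}$ by $2$. It follows that the subspaces $M_i^+=\ker(x_{ij}+2)$ and $N_i=\operatorname{im}(x_{ij}-2)$ do not depend on $j$. Let $f_i$ be the inclusion of $M_i^+$, and $g_i$ the projection onto $M_i^-=V/N_i$. The eigenspaces of $x_{ij}$ for $-2,0,2$ are $M_i^+$, $N_i\cap N_j$, $M_j^+$. So these maps form a frame, and \eqref{eq:frame} holds. Any frame satisfying \eqref{eq:frame} has $\operatorname{im}f_i=\ker(x_{ij}+2)$ and $\ker g_i=N_i$, which gives uniqueness.
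\end{pf}

Given a local system $Q$, put $Q_{ii}=0$. Let $V_Q$ be the image of the block matrix $(Q_{ij}):\bigoplus_jM_j^+\to\bigoplus_iM_i^-$. The natural maps $M_j^+\to V_Q\to M_i^-$ form a frame, so $V_Q$ is a small module.

\begin{theorem}
The map $Q\mapsto V_Q$ is a bijection, on isomorphism classes, from the finite-dimensional irreducible representations of $\Gamma_n$ to the nontrivial irreducible small $\boxtimes_n$-modules.
\end{theorem}
\begin{pf}
Let $V$ be a nontrivial irreducible small module, with local system $Q$. The submodule $\sum\operatorname{im}f_i$ is nonzero, and $\boxtimes_n$ acts as zero on $\bigcap\ker g_i$. So these subspaces are $V$ and $0$, which means that $V\cong V_Q$. By Lemma \ref{lem:frame}, $V_Q$ determines $Q$.

It remains to compare irreducibility. A submodule $V'$ of $V_Q$ determines a local subsystem of $Q$. If this subsystem is zero, then $V'\subseteq\bigcap\ker g_i=0$. If it is all of $Q$, then $V'\supseteq\sum\operatorname{im}f_i=V_Q$. Conversely, a local subsystem with spaces $S_i^\pm$ comes from the submodule $\sum_if_i(S_i^+)$. So $V_Q$ is irreducible exactly when $Q$ is.
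\end{pf}

\begin{proposition}
We have $\Gamma_4\cong\Z^2$. The group $\Gamma_5$ is the fundamental group of a complete hyperbolic $3$-manifold built from ten regular ideal tetrahedra. In general, $\Gamma_n$ maps onto a free group of rank $n-3$.
\end{proposition}
\begin{pf}
The complex $\mathcal X_4$ is a double cover of the surface of a tetrahedron, branched at the centers of the four faces. So it is a torus.

Let $n=5$. Take regular ideal tetrahedra $\Delta_i^\pm$ $(i\in\I)$, with the vertices of $\Delta_i^\pm$ labeled by $\I\setminus\{i\}$. For $i\ne j$, glue $\Delta_j^+$ to $\Delta_i^-$ along the faces labeled $\I\setminus\{i,j\}$, matching labels. Six tetrahedra meet around each edge, each with dihedral angle $\pi/3$. The symmetric horospherical cross sections match across the faces. So the result is a complete hyperbolic manifold. It retracts onto the $2$-complex dual to this ideal triangulation, which is $\mathcal X_5$.

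Finally, sending $n^\pm$ to $0^\pm$ maps $\mathcal X_{n+1}$ onto the complex obtained from $\mathcal X_n$ by adding an edge from $0^+$ to $0^-$. Indeed, the boundary of the hexagon for $\{0,n,k\}$ becomes a path followed by its reverse. Hence $\Gamma_{n+1}$ maps onto $\Gamma_n*\Z$, and the last assertion follows by induction.
\end{pf}

This completes the proof of Theorem \ref{thm:main}. The manifold above is a familiar one: it is the complement of the minimally twisted five-chain link \cite{MPR}.

\section{Concluding Remarks}

Corollary \ref{cor:gr} explains how the Onsager algebra enters the picture. For $S\subseteq E$, let $\boxtimes(S)$ be the Lie algebra with generators $x_a$ $(a\in S)$ and those relations of Definition \ref{def:box} that involve only these generators. Let $\n(S)\subseteq\n$ be generated by the $\xi_a$ with $a\in S$. The inclusion of $\n(S)$ factors as
\[
\n(S)\twoheadrightarrow\gr\boxtimes(S)\to\gr\boxtimes_n\cong\n .
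\]
So $\gr\boxtimes(S)\cong\n(S)$, and $\boxtimes(S)$ embeds in $\boxtimes_n$. In particular $\boxtimes_m$ embeds in $\boxtimes_n$ for $m\le n$. Two disjoint edges generate the Onsager algebra, and a larger set of disjoint edges generates a generalized Onsager algebra. For $n=4$ the Dynkin diagram has three components, and we recover the theorem of \cite{HT} that $\boxtimes_4$ is, as a vector space, the direct sum of three Onsager algebras. For $n\ge5$ the diagram is connected; for $n=5$ it is the Petersen graph.

Some questions remain open. For $n=4$, Laurent expansion at the three punctures embeds $\boxtimes_4$ in a completion of $[\g,\g]$ modulo its center. Proposition \ref{prop:center} and Theorem \ref{thm:std} suggest that a similar embedding exists for all $n$, but we have not constructed one. We have also not described the finite-dimensional irreducible modules that are not small.

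\end{document}
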